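\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\HG}{{\widehat{G}}}
\newcommand{\AI}{{A_\infty}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\be}{\mathbf{1}}

\begin{document}

\title[Multiplicative kernels and orbifold Jacobian algebras]
{Multiplicative kernels, Lagrangian Floer theory\\ and orbifold Jacobian algebras}
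\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Lee proved that the equivariant Floer algebra of a weakly unobstructed
Lagrangian is the orbifold Jacobian algebra of its potential, provided that its
Floer kernel is the Koszul matrix factorization of the diagonal. We give a short
proof from the definitions, with no Hochschild cohomology, Morita theory or mirror
functor. Up to homotopy, a closed morphism out of a Koszul matrix factorization is
determined by its value at $1$. Hence the Floer unit defines a map between the two
kernels, and this map respects products because $\be\cdot\be=\be$.
\end{abstract}
\maketitle

\section{Introduction}

Let a finite abelian group $G$ act on a symplectic manifold $X$, and let $L$ be a
weakly unobstructed Lagrangian in $[X/G]$ with bounding cochains
$b(x)=\sum x_iX_i$ and potential $W(x)$. The character group $\HG$ rescales the
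variables and preserves $W$, so $(W,\HG)$ is a Landau--Ginzburg orbifold. Cho and
Lee \cite{CL} attach to $L$ an $\AI$-algebra $(\CB\rtimes\HG)^\HG$ and construct a
Kodaira--Spencer map from $QH^*(X)$ to its cohomology. Their main theorem
\cite[Theorem 7.1]{CL} is the algebraic statement that this cohomology is the
orbifold Jacobian algebra $\Jac(W,\HG)$, whose product is given by a formula of
Shklyarov \cite{Shk}.

The proof in \cite{CL} passes through two intermediate algebras. Shklyarov's theorem
identifies $\Jac(W,\HG)$ with the Hochschild cohomology of the category of
equivariant matrix factorizations. The Morita theory of To\"en \cite{To}, Dyckerhoff
\cite{Dyc} and Polishchuk--Vaintrob \cite{PV} turns this into the endomorphism algebra
of a $\HG\times\HG$-equivariant kernel. The Floer algebra is then embedded there by
the mirror functor of Cho--Hong--Lau \cite{CHL}, and the image is determined.
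Later Lee \cite{Lee} obtained an isomorphism before taking invariants. He keeps the
last step, and replaces the first two by constructing closed endomorphisms of the
kernel explicitly and computing their compositions. See \cite{HJL,Lee2} for
non-isolated singularities.

In this paper we compare the Floer algebra with $\Jac(W,\HG)$ directly.

\begin{theorem}[Theorem \ref{thm:main}]
Suppose that $W$ has isolated singularities. There is a canonical homomorphism of
unital $\Z/2$-graded algebras
\[
\Phi:\Jac(W,\HG)\to H^*\big((\CB\rtimes\HG)^\HG\big)_{alg}.
\]
If the Floer kernel $\Delta_{FL}$ is quasi-isomorphic to the Koszul kernel
$\Delta_W$ (Assumption \ref{as}), then $\Phi$ is an isomorphism.
\end{theorem}

The second assertion is the theorem of Cho and Lee under its original hypotheses.
The construction of the Kodaira--Spencer map is a separate matter, which we do not
revisit.

Here is the idea. Both kernels are matrix factorizations $P(x,y)$ of $W(y)-W(x)$,
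and both have a product $P(x,y)\otimes P(y,z)\to P(x,z)$. The two algebras in the
theorem arise from these products by the substitution $y=gx$, $z=ghx$. We compare
the products \emph{before} substituting. At that stage
$\Delta_W(x,y)\otimes\Delta_W(y,z)$ is a Koszul matrix factorization for the regular
sequence $(y-x,z-y)$, so the comparison can be made on the single element
$1\otimes1$ at $x=y=z$. This treats all pairs of twisted sectors at once.

Several ingredients are known. Lemma \ref{lem:ev} is a variant of
\cite[Lemma 4.2]{Dyc}. Statements of this kind are applied in \cite{CL,Lee} to one
copy of the diagonal, to find the additive structure. Our point is that on two
copies the lemma also settles the multiplicative structure, much as classical cup
products are independent of the diagonal approximation \cite{CE}. The operators
$e^{H_W}$ and $e^{H_{W,g}}$ of Section \ref{sec:jac}, and the identities they
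satisfy, are due to Shklyarov \cite[Section 4]{Shk}; we include the short
verifications. Evaluating a Floer product at the unit to prove injectivity is a
device of \cite{CHL}, also used in \cite{CL}. Tensor products of twisted diagonals
are familiar from the theory of defects \cite{BCP,CM}. The only outside results on
which our proof relies are the two facts about Koszul complexes recalled below.

Section \ref{sec:kos} contains the lemma on morphisms out of Koszul matrix
factorizations and the definition of a multiplicative kernel. We recover the
orbifold Jacobian algebra from $\Delta_W$ in Section \ref{sec:jac}, and the Floer
algebra from $\Delta_{FL}$ in Section \ref{sec:floer}. The theorem is proved in
Section \ref{sec:main}.

\begin{notation}\label{not}
Let $k$ be a field of characteristic $0$ and put $R=k[x]$, $R^e=k[x,y]$, where each
of $x,y,z$ stands for $n$ variables. When $k$ is the Novikov field, these rings and
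$k[x,y,z]$ are completed to convergent power series rings, as in \cite{CL}. The
Koszul complex of a sequence is a resolution of the quotient ring in the following
two cases:
\begin{enumerate}
\item the sequence is regular \cite[Theorem 16.5]{Mat};
\item it consists of $n$ elements of $R$ generating an ideal of finite codimension.
\end{enumerate}
Case (2) follows from (1) and \cite[Theorem 17.4]{Mat} by localization, since $R$
is regular of dimension $n$ at every maximal ideal.

The group $\HG$ acts by $gx=(g_1x_1,\dots,g_nx_n)$, and $W\in R$ is invariant. By
\emph{isolated singularities} we mean that $\Jac(W)=R/(\partial W/\partial x_i)_i$
is finite dimensional. We assume this throughout. We use Shklyarov's difference
derivatives
\[
\nabla_if(x,y)=\frac{f(y_1,\dots,y_i,x_{i+1},\dots,x_n)-f(y_1,\dots,y_{i-1},x_i,\dots,x_n)}{y_i-x_i}.
\]
They satisfy $\nabla_if(x,x)=\partial f/\partial x_i$ and
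\begin{equation}\label{eq:tel}
f(y)-f(x)=\sum_i(y_i-x_i)\nabla_if(x,y).
\end{equation}
\end{notation}

\section{Koszul matrix factorizations and multiplicative kernels}\label{sec:kos}

A matrix factorization of an element $w$ of a commutative $k$-algebra $S$ is a free
$\Z/2$-graded $S$-module with an odd operator $\delta$ whose square is $w$. The
$S$-linear maps between two of them form a complex with differential
$D\phi=\delta\phi-(-1)^{|\phi|}\phi\delta$. Closed morphisms and homotopies are
preserved by any substitution of variables.

Let $S[\partial_1,\dots,\partial_m]$ be the exterior algebra on odd generators. We
write $\partial_I$ for the product of the $\partial_i$, $i\in I$, in increasing
order. The symbol $\partial_i$ also denotes left multiplication, and $\theta_i$
denotes the dual contraction. For $t,a\in S^m$, the \emph{Koszul matrix
factorization} of $\sum t_ia_i$ is
\[
K(t;a)=\Big(S[\partial_1,\dots,\partial_m],\ \delta=\sum_it_i\partial_i+\sum_ia_i\theta_i\Big).
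\]

\begin{lemma}\label{lem:ev}
Let $t$ be a regular sequence and let $P$ be a matrix factorization of
$\sum t_ia_i$. For $\phi:K(t;a)\to P$, let $\ev(\phi)$ be the image of $\phi(1)$ in
the complex $P/(t)P$. Then $\ev$ is a chain map. Every cocycle of $P/(t)P$ equals
$\ev(\phi)$ for a closed morphism $\phi$, which is unique up to homotopy.
\end{lemma}

\begin{proof}
The map $\ev$ is surjective, and it is a chain map because
$\delta(1)=\sum t_i\partial_i$. So it suffices to show that its kernel $N$ is
acyclic.

Write $\Hom_S(K(t;a),P)=M_0\oplus\dots\oplus M_m$, where $M_p$ consists of the maps
supported in exterior degree $p$. Then $M_0=P$ and
$N=(t)P\oplus M_1\oplus\dots\oplus M_m$. The only part of $D$ which lowers $p$ is
\[
D_-:M_p\to M_{p-1},\qquad D_-\phi=\pm\,\phi\circ\sum t_i\partial_i .
\]
Up to signs this is the Koszul complex of $t$ tensored with the free module $P$.
Hence $(N,D_-)$ is exact. Suppose $\alpha\in N$ satisfies $D\alpha=0$ and has lowest
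component $\alpha_p$. Then $D_-\alpha_p=0$, so $\alpha_p=D_-\beta$ with
$\beta\in M_{p+1}$, and $\alpha-D\beta$ has components only in degrees above $p$.
After finitely many such steps we reach $0$.
\end{proof}

We also need one commutation rule. Let $\beta=\sum c_{ij}\theta_i\theta_j$ with
$c_{ij}\in S$. Then $\beta$ is nilpotent and commutes with
$[\delta,\beta]=\sum c_{ij}(t_i\theta_j-t_j\theta_i)$. Therefore
\begin{equation}\label{eq:conj}
e^{-\beta}\,\delta\,e^{\beta}=\delta+\sum c_{ij}(t_i\theta_j-t_j\theta_i).
\end{equation}

The next definition records the structure shared by the two sides of the theorem.

\begin{definition}\label{def:ker}
Let $(U,\rho)$ be a $\Z/2$-graded representation of $\HG$. A \emph{multiplicative
kernel} on $U$ consists of a matrix factorization
$P(x,y)=(U\otimes R^e,\delta(x,y))$ of $W(y)-W(x)$, a closed even morphism
\[
\mu(x,y,z):P(x,y)\otimes P(y,z)\to P(x,z)
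\]
over $k[x,y,z]$, and an invariant even vector $\be\in U$, such that
\[
\delta(x,x)\be=0,\qquad \mu(v\otimes\be)=v\quad(v\in U).
\]
We require $\delta$ and $\mu$ to commute with $\HG$, which acts by $\rho$ on $U$ and
on all variables simultaneously.
\end{definition}

Since $W$ is invariant, $C(P):=\bigoplus_{g\in\HG}P(x,gx)$ is a complex. Each summand
is a copy of $U\otimes R$, with the action $(h\cdot v)(x)=\rho(h)v(hx)$. For
$v\in P(x,gx)$ and $v'\in P(x,hx)$ we have $v'(gx)\in P(gx,ghx)$, and we set
\begin{equation}\label{eq:star}
v*v':=\mu(x,gx,ghx)\big(v(x)\otimes v'(gx)\big)\in P(x,ghx).
\end{equation}
This product is equivariant and satisfies the Leibniz rule, so it descends to
$H^*(C(P))$. We will not need to know that it is associative.

\section{Orbifold Jacobian algebra from the Koszul kernel}\label{sec:jac}

\subsection{Preliminaries}
We recall the definition from \cite{Shk} and \cite[Section 3]{CL}. For $g\in\HG$ let
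$I_g=\{i\mid g_i\ne1\}$, let $I^g$ be its complement, and put $d_g=|I_g|$. Let $x^g$
be obtained from $x$ by setting $x_i=0$ for $i\in I_g$. The Jacobian algebra of
$W^g=W|_{\mathrm{Fix}(g)}$ is
\[
\Jac(W^g)=R/J_g,\qquad J_g=(x_i\mid i\in I_g)+(\partial W/\partial x_i\mid i\in I^g).
\]
We write $\lfloor f\rfloor_g$ for the class of $f$. Differentiating $W(gx)=W(x)$
shows that $\partial W/\partial x_i$ vanishes on $\mathrm{Fix}(g)$ for $i\in I_g$.
So $\Jac(W^g)$ is a quotient of $\Jac(W)$, and is finite dimensional.

Let $w_{ij}(x,y,z)$ be the result of applying $\nabla_j(\,\cdot\,)(y,z)$ to
$\nabla_iW(x,y)$, regarded as a function of $y$. Put $a^g_i(x)=\nabla_iW(x,gx)$ and
\[
H_W(x,y,z)=\sum_{j\le i}w_{ij}\,\theta_i\otimes\theta_j,\qquad
H_{W,g}(x)=\sum_{\substack{i,j\in I_g\\ j<i}}\frac{\nabla_ja_i^g(x,x^g)}{1-g_j}\,\theta_j\theta_i .
\]
Tensor products of operators act with the Koszul sign rule, and
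$\mult(v\otimes v')=vv'$ is the exterior product. (Acting by an operator and then
applying $\mult$ is the map called $\Upsilon$ in \cite{Shk,CL}.)

\begin{definition}\label{def:jac}
The \emph{twisted Jacobian algebra} is $\Jac'(W,\HG)=\bigoplus_g\Jac(W^g)\xi_g$, where
$\xi_g$ has parity $d_g$, with product
\[
\lfloor f\rfloor_g\xi_g\bullet\lfloor f'\rfloor_h\xi_h=\lfloor ff'\rfloor_{gh}\,\sigma_{g,h}\,\xi_{gh}.
\]
Here $\sigma_{g,h}=0$ unless $r=(d_g+d_h-d_{gh})/2$ is an integer. In that case
$\sigma_{g,h}$ is the class in $\Jac(W^{gh})$ of the coefficient of
$\partial_{I_{gh}}$ in
\[
\frac1{r!}\,\mult\Big(\big(H_W(x,gx,x)+H_{W,g}(x)\otimes1+1\otimes H_{W,h}(gx)\big)^{r}
(\partial_{I_g}\otimes\partial_{I_h})\Big).
\]
The group acts by $h\cdot(f\xi_g)=f(hx)\prod_{i\in I_g}h_i^{-1}\,\xi_g$. The
\emph{orbifold Jacobian algebra} $\Jac(W,\HG)$ is the subalgebra of invariants.
\end{definition}

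\subsection{The Koszul kernel}
Let $\Delta_W(x,y)=K(y-x;\nabla W(x,y))$, and let $\HG$ act on
$k[\partial_1,\dots,\partial_n]$ by $\rho(h)\partial_i=h_i^{-1}\partial_i$.

\begin{lemma}\label{lem:mu}
The product $\mu_W=\mult\circ e^{H_W}$ and the vector $1$ make $\Delta_W$ a
multiplicative kernel.
\end{lemma}

\begin{proof}
Clearly $\delta(x,x)1=0$ and $\mu_W(v\otimes1)=v$. Equivariance holds because $h$
multiplies $\nabla_iW$ by $h_i^{-1}$, $w_{ij}$ by $h_i^{-1}h_j^{-1}$, and $\theta_i$
by $h_i$. To see that $\mu_W$ is closed, we use
\begin{align*}
\sum_{j\le i}(z_j-y_j)w_{ij}&=\nabla_iW(x,z)-\nabla_iW(x,y),\\
\sum_{i\ge j}(y_i-x_i)w_{ij}&=\nabla_jW(y,z)-\nabla_jW(x,z).
\end{align*}
The first identity is \eqref{eq:tel} for $y\mapsto\nabla_iW(x,y)$, a function of
$y_1,\dots,y_i$ only. For the second, apply $\nabla_j(\,\cdot\,)(y,z)$ to
$W(y)-W(x)=\sum_i(y_i-x_i)\nabla_iW(x,y)$. The $i$-th summand gives $0$ for $i<j$ and
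$(y_i-x_i)w_{ij}$ for $i\ge j$, with the additional term $\nabla_jW(x,z)$ for $i=j$.

Now consider the Koszul differential
\[
\widetilde\delta=\sum_i\Big((y_i-x_i)\,\partial_i\otimes1+(z_i-y_i)\,1\otimes\partial_i
+\nabla_iW(x,z)(\theta_i\otimes1+1\otimes\theta_i)\Big).
\]
Since $\theta_i$ is a derivation, $\delta(x,z)\circ\mult=\mult\circ\widetilde\delta$.
By \eqref{eq:conj} and the two identities,
$e^{-H_W}\widetilde\delta\,e^{H_W}=\delta(x,y)\otimes1+1\otimes\delta(y,z)$. Hence
$\mu_W$ is closed.
\end{proof}

\begin{prop}\label{prop:jac}
For $v\in\Delta_W(x,gx)$, let $p_g(v)\in\Jac(W^g)$ be the class of the coefficient of
$\partial_{I_g}$ in $v$. Then $v\mapsto p_g(v)\xi_g$ induces an equivariant algebra
isomorphism $H^*(C(\Delta_W))\cong\Jac'(W,\HG)$.
\end{prop}

\begin{proof}
The map is visibly even and equivariant. Fix $g$, and put $t_i=(g_i-1)x_i$ and
$a_i=a_i^g$, so that $\Delta_W(x,gx)=K(t;a)$. We claim that
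\begin{equation}\label{eq:sector}
e^{-H_{W,g}}\,\delta(x,gx)\,e^{H_{W,g}}=\sum_{i\in I_g}t_i\partial_i+\sum_{i\in I^g}a_i\theta_i .
\end{equation}
In the verification all indices lie in $I_g$. Let $s_j$ (resp.\ $s_j^+$) be the
substitution $x_i=0$ for $i<j$ (resp.\ $i\le j$). The coefficient of
$\theta_j\theta_i$ in $H_{W,g}$ is $c_{ji}=(s_j^+a_i-s_ja_i)/t_j$. We have
\[
\sum_{j<l}t_jc_{jl}=s_la_l-a_l,\qquad \sum_{i>l}t_ic_{li}=s_la_l .
\]
The first sum telescopes. For the second, apply $s_l^+-s_l$ to
$\sum_it_ia_i=W(gx)-W(x)=0$ and divide by $t_l$. By \eqref{eq:conj}, conjugation adds
the difference $-a_l$ of these two sums to the coefficient of $\theta_l$. This proves
\eqref{eq:sector}.

Label the basis vector $\partial_I$ by the symmetric difference of $I$ and $I_g$.
Then the right side of \eqref{eq:sector} is the differential of the Koszul complex
of the $n$ elements $t_i$ $(i\in I_g)$ and $a_i$ $(i\in I^g)$, with $R\,\partial_{I_g}$
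in degree zero. These elements generate $J_g$, because $a_i=\partial W/\partial x_i$
on $\mathrm{Fix}(g)$. By Notation \ref{not}(2), $p_g$ is a quasi-isomorphism from this
complex to $\Jac(W^g)$. Since $p_g\theta_j=0$ for $j\in I_g$, we have
$p_ge^{-H_{W,g}}=p_g$. So $p_g$ is also a quasi-isomorphism on $\Delta_W(x,gx)$, and
it sends the cocycle $\zeta_g=e^{H_{W,g}}\partial_{I_g}$ to $1$.

It remains to multiply. By \eqref{eq:star}, for $f,f'\in R$,
\[
f\zeta_g*f'\zeta_h=f(x)f'(gx)\,\mult\Big(e^{H_W(x,gx,ghx)+H_{W,g}(x)\otimes1+1\otimes H_{W,h}(gx)}
(\partial_{I_g}\otimes\partial_{I_h})\Big).
\]
The exponent lowers exterior degree by two, and $ghx=x$ on $\mathrm{Fix}(gh)$. Thus
\[
p_{gh}(f\zeta_g*f'\zeta_h)=\lfloor f(x)f'(gx)\rfloor_{gh}\,\sigma_{g,h}.
\]
For $i\in I_g$ the cocycle $x_i\zeta_g$ is exact, so the choice $f=x_i$, $f'=1$ gives
$x_i\sigma_{g,h}=0$. We may therefore replace $f'(gx)$ by $f'(x)$, which yields the
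product of Definition \ref{def:jac}.
\end{proof}

\section{Floer kernel and the $\AI$-algebra $(\CB\rtimes\HG)^\HG$}\label{sec:floer}

We recall the setting of \cite[Sections 4--6]{CL}. Let $O$ be an object of a unital
filtered $\Z/2$-graded $\AI$-category with a strict $G$-action; geometrically, $O$ is
a lift of $L$. The quotient object has the $\AI$-algebra
$V=\bigoplus_{\gamma\in G}hom(O,\gamma O)$, which we take over $k$. A character
$h\in\HG$ acts on the $\gamma$-summand by $h(\gamma)^{-1}$. This action $\rho$
commutes with all operations $m_l$ and fixes the unit $\be$. The signs are those of
\cite{FOOO}. In particular $m_2(\be,v)=v=(-1)^{|v|}m_2(v,\be)$, and the other
operations vanish when one input is $\be$.

We are given odd elements $X_1,\dots,X_n\in V$ with $\rho(h)X_i=h_i^{-1}X_i$, such
that $b(x)=\sum x_iX_i$ solves the weak Maurer--Cartan equation
\[
\sum_{l\ge0}m_l(b(x),\dots,b(x))=W(x)\be .
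\]
We extend $m_l$ and $\rho$ linearly over the variables, so that
$\rho(h)b(x)=b(h^{-1}x)$. The operation $m_l^{b_0,\dots,b_l}$ is the sum over all
insertions of copies of $b_0,\dots,b_l$ in the $l+1$ slots around the inputs. As in
\cite{CL}, these sums are understood to converge over the completed rings. Define
the \emph{Floer kernel} and its product by
\[
\Delta_{FL}(x,y)=\big(V\otimes R^e,m_1^{b(x),b(y)}\big),\qquad
\mu_{FL}(v\otimes v')=(-1)^{|v|}m_2^{b(x),b(y),b(z)}(v,v').
\]

The $\AI$-algebra $\CB\rtimes\HG$ is $\bigoplus_g(V\otimes R)\otimes g$. Its
operations are obtained by deforming
\[
m_l(v_1\otimes \chi_1,\dots,v_l\otimes \chi_l)
=m_l\big(\rho(\chi_2\cdots \chi_l)v_1,\dots,\rho(\chi_l)v_{l-1},v_l\big)\otimes \chi_1\cdots \chi_l
\]
by $b(x)\otimes1$. The group acts by $h\cdot(v\otimes g)=\rho(h)v(hx)\otimes g$. The
subscript $alg$ refers to the product
$\alpha\cdot\alpha'=(-1)^{|\alpha|}m_2^{b\otimes1}(\alpha,\alpha')$.

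\begin{prop}\label{prop:floer}
The triple $(\Delta_{FL},\mu_{FL},\be)$ is a multiplicative kernel. The map
$v\otimes g\mapsto v(gx)\in\Delta_{FL}(x,gx)$ is an isomorphism of complexes
$(\CB\rtimes\HG)^\HG\cong C(\Delta_{FL})^\HG$, and it takes the product $\cdot$
to $*$.
\end{prop}

\begin{proof}
We omit the superscripts of the deformed operations. The curvature terms are
multiples of $\be$, so the $\AI$-relations with one and two inputs read
\begin{gather*}
m_1m_1(v)+W(x)v-W(y)v=0,\\
m_1m_2(v,v')+m_2(m_1v,v')-(-1)^{|v|}m_2(v,m_1v')=0.
\end{gather*}
They say that $\Delta_{FL}$ is a matrix factorization of $W(y)-W(x)$ and that
$\mu_{FL}$ is closed. Unitality gives $m_1(\be)=b(y)-b(x)$ and
$\mu_{FL}(v\otimes\be)=v$. Equivariance holds because $\rho(h)b(hx)=b(x)$.

On the $g$-summand of $\CB\rtimes\HG$ the differential is $m_1^{b(g^{-1}x),b(x)}$.
The substitution $x\mapsto gx$ identifies this summand equivariantly with
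$\Delta_{FL}(x,gx)$. The product is
\[
(v\otimes g)\cdot(v'\otimes h)=\mu_{FL}\big((gh)^{-1}x,h^{-1}x,x\big)\big(\rho(h)v(x)\otimes v'(x)\big)\otimes gh .
\]
If $v$ is invariant, then $\rho(h)v(x)=v(h^{-1}x)$. The substitution $x\mapsto ghx$
then turns the right side into $\mu_{FL}(x,gx,ghx)(v(gx)\otimes v'(ghx))$. This is the
$*$-product of $v(gx)$ and $v'(hx)$.
\end{proof}

\begin{assumption}[{\cite[Assumption 5.1, Remark 5.2]{CL}}]\label{as}
The matrix factorizations $\Delta_{FL}$ and $\Delta_W$ are quasi-isomorphic, that is,
homotopy equivalent. The equivalence is not required to respect the group actions,
the products or the units.
\end{assumption}

\begin{remark}
The assumption does not depend on the presentation of $\Delta_W$. The model on
$R^e[\theta_1,\dots,\theta_n]$, shifted by $n$, is identified with ours by
$q(\theta)\mapsto q(\theta)(\partial_1\cdots\partial_n)$. The coefficients $\nabla_iW$
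may also be replaced by any others satisfying \eqref{eq:tel}. Indeed, the difference
is a relation among the regular sequence $y_i-x_i$, hence a combination of Koszul
relations, and \eqref{eq:conj} gives an isomorphism $e^\beta$.
\end{remark}

\section{Cohomology algebra of $(\CB\rtimes\HG)^\HG$}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $W$ has isolated singularities. There is a canonical homomorphism of
unital $\Z/2$-graded algebras
\[
\Phi:\Jac(W,\HG)\to H^*\big((\CB\rtimes\HG)^\HG\big)_{alg}.
\]
Under Assumption \ref{as} it is an isomorphism.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:ev} three times.

\emph{The map.} The unit is a cocycle of $\Delta_{FL}(x,x)$. By the lemma there is a
closed even morphism
\[
\phi:\Delta_W\to\Delta_{FL},\qquad \phi(1)|_{y=x}=\be,
\]
unique up to homotopy. Both $1$ and $\be$ are invariant, so after averaging over $\HG$
we may assume that $\phi$ is equivariant. The maps $\phi(x,gx)$ induce an equivariant
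map
\[
\phi_*:H^*(C(\Delta_W))\to H^*(C(\Delta_{FL})),
\]
which sends $[1]$ to $[\be]$ and does not depend on the choice of $\phi$.

\emph{Multiplicativity.} Consider the two closed morphisms
\[
\phi(x,z)\circ\mu_W\qquad\text{and}\qquad\mu_{FL}\circ\big(\phi(x,y)\otimes\phi(y,z)\big)
\]
from $\Delta_W(x,y)\otimes\Delta_W(y,z)$ to $\Delta_{FL}(x,z)$. Their source is a
Koszul matrix factorization for the regular sequence $(y-x,z-y)$. At $x=y=z$ both
send $1\otimes1$ to $\be$. By the lemma they are homotopic. Substituting $y=gx$ and
$z=ghx$ in the homotopy shows that $\phi_*$ preserves the product \eqref{eq:star}.

Taking $\HG$-invariants commutes with cohomology in characteristic $0$. By
Propositions \ref{prop:jac} and \ref{prop:floer}, the invariant part of $\phi_*$ is
the required homomorphism $\Phi$.

\emph{Bijectivity.} Let $\psi:\Delta_W\to\Delta_{FL}$ be a homotopy equivalence. Then
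$u=\psi(1)|_{y=x}$ is an even cocycle of $\Delta_{FL}(x,x)$, so
$\ell=\mu_{FL}(x,x,y)(u\otimes\,\cdot\,)$ is a closed endomorphism of
$\Delta_{FL}(x,y)$. We have
\[
\ev(\ell\circ\phi)=\mu_{FL}(u\otimes\be)=u=\ev(\psi).
\]
By the lemma, $\ell\circ\phi$ is homotopic to $\psi$. Now set $y=gx$. Since
$\psi(x,gx)$ is a quasi-isomorphism, the map
\[
\phi_*:H^*(\Delta_W(x,gx))\to H^*(\Delta_{FL}(x,gx))
\]
is injective, and both spaces have the same finite dimension $\dim_k\Jac(W^g)$.
Hence $\phi_*$ is bijective, and so is $\Phi$.
\end{proof}

\end{document}
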